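# Periodic initial-value problem and long-time behaviour of the semi-discrete coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial-value problem of the semi-discrete coupled nonlinear Schrödinger equations with $m$ components is reduced to a linear problem, with no decay condition and no assumption on the spectrum. For periodic data the solution is obtained as a ratio of finite determinants of theta functions, even when the spectral curve is singular, reducible or non-reduced. Every bounded periodic solution is then shown either to be quasi-periodic in time or to approach a quasi-periodic solution at an exact rate $t^p e^{-\gamma t}$, which is never slower than $1/t$. This covers all focusing data and all defocusing data of amplitude less than one.

## 1. Introduction

The inverse scattering method (ISM) was applied to the nonlinear Schrödinger (NLS) equation by Zakharov and Shabat [1], to its two-component version by Manakov [2], and to its lattice version by Ablowitz and Ladik [3]. The model that combines the last two extensions is the system of semi-discrete coupled NLS (sd-CNLS) equations,

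$$
\begin{aligned}
i\dot q^{(j)}_n+\rho_n\big(q^{(j)}_{n+1}+q^{(j)}_{n-1}\big)-2q^{(j)}_n&=0,\\
i\dot r^{(j)}_n-\rho_n\big(r^{(j)}_{n+1}+r^{(j)}_{n-1}\big)+2r^{(j)}_n&=0,
\end{aligned}
\qquad \rho_n=1-\sum_{k=1}^m q^{(k)}_nr^{(k)}_n , \tag{1.1}
$$

where $j=1,\dots,m$. It is also called the integrable discrete Manakov system. The reductions $r=-q^*$ and $r=q^*$ are the focusing and the defocusing case.

Tsuchida, Ujino and Wadati [4] constructed a $2^m\times2^m$ Lax pair for (1.1) and gave the ISM for the focusing case. Their potentials decay rapidly, and the determinant of the scattering coefficient is assumed to have only simple zeros, none on the unit circle. The decaying problem was developed further in [5, 6]. Pfaffian solutions were found by Ohta [7], and collisions of solitons and breathers were analysed in [8, 9].

Less is known without decay. Adler and Postnikov [10] found Darboux transformations for the equivalent vector lattice and pointed out its periodic closure. Coppini and Prinari [11] recently constructed space-periodic homoclinic solutions of the defocusing two-component system, and described the ISM on a nonzero background as an open problem. For $m=1$, theta-function solutions are known for generic or nonsingular spectral data [12, 13], and homoclinic orbits are known from Bäcklund transformations [14]. We know of no solution of the periodic problem for $m\ge2$. We also know of no published description of the long-time behaviour of all periodic solutions, even for $m=1$.

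In this paper we prove the following for every $m$. The only standing assumption is that $\rho_n$ is bounded away from zero at $t=0$, which is automatic in the focusing case.

1. For arbitrary bounded data, with $q$ and $r$ independent, the solution is recovered from a uniquely solvable linear problem of size $2m+2$ (proposition 3.3.1).
2. For periodic data, the solution is a ratio of two finite determinants of theta functions. No genericity is required (theorem 3.4.2).
3. Every bounded periodic solution is quasi-periodic in time, or converges to a quasi-periodic solution at an exact exponential or algebraic rate (theorem 3.5.1).

The second and third statements are the main results. Several tools come from earlier work. Our Lax pair is the vector representation of the pair in [4], and a pair of the same type appears in [10]. The first statement adapts the factorization method [15] and the use of Weyl functions as data for non-decaying flows, due to Kotani and co-workers [16, 17]. Baker–Akhiezer functions are used as in Krichever's scheme [18], and the description of singular curves by linear conditions on jets is classical [19–21].

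Section 2 presents the Lax pair and the conservation laws that give global existence. Section 3 develops the ISM and proves the three statements. Section 4 discusses their scope.

## 2. Lax representation and conservation laws

### 2.1. Lax pair for the vector lattice

Put $d=2m$. As in [4], define $v_n\in\mathbb C^d$ by

$$
i^ne^{2it}q_n^{(j)}=v_n^{(2j-1)}+iv_n^{(2j)},\qquad (-i)^ne^{-2it}r_n^{(j)}=-v_n^{(2j-1)}+iv_n^{(2j)} .
$$

We write $u\cdot w=u^Tw$ and $u^2=u\cdot u$, without complex conjugation. The Hermitian norm is $|u|$. Then (1.1) becomes

$$
\dot v_n=\rho_n(v_{n+1}-v_{n-1}),\qquad \rho_n=1+v_n^2 . \tag{2.1}
$$

The vectors $v_n$ are real in the focusing case and purely imaginary in the defocusing case. From (2.1),

$$
\dot\rho_n=2\rho_n(v_n\cdot v_{n+1}-v_{n-1}\cdot v_n), \tag{2.2}
$$

so the condition $\rho_n\neq0$ is preserved.

Let $X_n=(a_n,w_n,b_n)$ be a column with $a_n,b_n\in\mathbb C$ and $w_n\in\mathbb C^d$. Put

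$$
\phi_n=a_n+2v_n\cdot w_n-b_n,\qquad \psi_n=\phi_n/\rho_n .
$$

The equation $X_{n+1}=L_n(\lambda)X_n$ is defined by

$$
a_{n+1}=\lambda(b_n+\psi_n),\qquad w_{n+1}=w_n-\psi_nv_n,\qquad b_{n+1}=\lambda^{-1}(a_n-\psi_n). \tag{2.3}
$$

It implies

$$
\phi_{n-1}=\lambda^{-1}a_n-\lambda b_n-2v_{n-1}\cdot w_n . \tag{2.4}
$$

With $\phi_{n-1}$ read from (2.4), the equation $\dot X_n=M_n(\lambda)X_n$ is defined by

$$
\dot a_n=\lambda\phi_n-\phi_{n-1},\qquad \dot w_n=-\phi_nv_{n-1}-\phi_{n-1}v_n,\qquad \dot b_n=\phi_{n-1}-\lambda^{-1}\phi_n . \tag{2.5}
$$

The appendix verifies that (2.3) and (2.5) are compatible on solutions of (2.1), and that both preserve the quadratic form $ab-w^2$. Orthogonality will always refer to this form.

Let $\Phi(\lambda)=\Phi(n,t,\lambda)$ be the common fundamental matrix with $\Phi(0,0,\lambda)=I$. It is holomorphic and invertible for $\lambda\ne0$. Define $J(a,w,b)=(b,-w,a)$ and $\varepsilon=(1,0,1)^T$. The substitution $(X,\lambda)\to(JX,1/\lambda)$ changes the sign of $\phi_n$ and $\phi_{n-1}$ and leaves both equations invariant. Also, $\varepsilon$ is a constant solution at $\lambda=1$. Hence

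$$
\Phi(1/\lambda)=J\Phi(\lambda)J,\qquad \Phi(1)\varepsilon=\varepsilon . \tag{2.6}
$$

### 2.2. Conservation laws for periodic data

We call $v$ *periodic* if

$$
v_{n+N}=Uv_n \tag{2.7}
$$

for some $N\geq1$ and some real orthogonal matrix $U$. Ordinary $N$-periodicity of $q$ and $r$ is the case where $U$ rotates each of the $m$ coordinate planes by $N\pi/2$. Bloch conditions are included too. So is a finite chain with $q=r=0$ at both ends, by odd extension.

Under (2.7), equation (2.1) is a polynomial differential equation for $v=(v_0,\dots,v_{N-1})\in\mathbb C^{dN}$. By (2.2), the product $\prod_{n=0}^{N-1}\rho_n$ is conserved.

In the focusing case $\rho_n=1+|v_n|^2\ge1$, so this product bounds the solution. In the defocusing case with $|v_n(0)|<1$, the quantity $\rho_n=1-|v_n|^2$ stays in $(0,1]$. We call these the two *physical cases*. In both, every solution is global and bounded.

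The divergence of the vector field is $2\sum_n v_n\cdot(v_{n+1}-v_{n-1})=0$. Thus the flow preserves Lebesgue measure in both physical cases.

## 3. Inverse scattering method

In sections 3.1–3.3 we do not assume periodicity. Let $v$ be a solution of (2.1) in $\ell^\infty$ with $\inf_n|\rho_n(0)|>0$. We restrict $t$ to a compact interval containing $0$. All estimates are uniform in $n$ and $t$.

### 3.1. Scattering problem

Define

$$
\delta(v,y)=1-2v\cdot y+v^2y^2,\qquad F(v,y)=\frac{(1+v^2)y+(1-2v\cdot y-y^2)v}{\delta(v,y)} ,
$$

and consider the Riccati equations

$$
f^+_n=F(v_n,\lambda f^+_{n+1}),\qquad f^-_{n+1}=F(v_n,\lambda f^-_n). \tag{3.1}
$$

We have $F(v,0)=v$, and $F$ is Lipschitz in small $y$. For small $|\lambda|$, both equations are therefore contractions on the ball $\sup_n|f_n|\le\sup_n|v_n|+1$. Their fixed points are holomorphic in $\lambda$ and continuous in $t$, and

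$$
f_n^+=v_n+O(\lambda),\qquad f_n^-=v_{n-1}+O(\lambda).
$$

They determine the null columns

$$
\xi_n=\big(1,\;f_n^+,\;(f_n^+)^2\big),\qquad \eta_n=\big(\lambda^2(f_n^-)^2,\;\lambda f_n^-,\;1\big).
$$

Substitution into (2.3), run backwards by means of (2.4) in the case of $\xi$, gives

$$
L_n\xi_n=\lambda s_n^+\xi_{n+1},\qquad L_n\eta_n=\lambda^{-1}s_n^-\eta_{n+1}, \tag{3.2}
$$

where $s_n^+=\rho_n/\delta(v_n,\lambda f^+_{n+1})$ and $s_n^-=\delta(v_n,\lambda f_n^-)/\rho_n$.

Let $Z_n$ be the $(d+2)\times d$ matrix whose middle block is $I$ and whose columns are orthogonal to $\xi_n$ and $\eta_n$. Such a column $(a,w,b)$ satisfies

$$
(f_n^+)^2a+b=2f_n^+\cdot w,\qquad a+\lambda^2(f_n^-)^2b=2\lambda f_n^-\cdot w .
$$

Therefore

$$
a=2\lambda v_{n-1}\cdot w+O(\lambda^2),\qquad b=2v_n\cdot w+O(\lambda). \tag{3.3}
$$

It follows that $\phi_n$ and the expression (2.4) are both $O(\lambda)$ on these columns. Since $L_n$ preserves orthogonality, (2.3) gives

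$$
L_nZ_n=Z_{n+1}R_n,\qquad R_n=I+O(\lambda). \tag{3.4}
$$

By (2.5), the middle block $\Lambda_n$ of $M_nZ_n$ is $O(\lambda)$.

The matrix $W_n=(\xi_n,Z_n,\eta_n)$ is holomorphic near $\lambda=0$. At $\lambda=0$ it is lower triangular with unit diagonal. Our scattering data are the two germs $f_0^\pm(\lambda)$ at $t=0$. We write $W$ and $Z$ for the matrices $W_0$ and $Z_0$ at $t=0$.

### 3.2. Time dependence of the scattering data

Fix $\lambda\neq0$ so small that

$$
|\lambda s_n^+|\le\tfrac14,\qquad |\lambda^{-1}s_n^-|\ge4,\qquad \|R_n^{\pm1}\|\le2 .
$$

By (3.2) and (3.4), the solutions of (2.3) that are $O(4^{-n})$ as $n\to+\infty$ are exactly those along $\xi_n$. Those that are $O(4^{n})$ as $n\to-\infty$ are exactly those along $\eta_n$.

The propagator of (2.5) and its inverse are bounded uniformly in $n$. The evolution therefore preserves these two lines of solutions, and also their orthogonal complement. Thus

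$$
\Phi(n,t,\lambda)W=W_n(t)\,\mathrm{diag}(\Delta_+,\Delta_0,\Delta_-).
$$

Here $\Delta_\pm$ are scalars and $\Delta_0$ is a $d\times d$ matrix. They coincide with the diagonal blocks of $\Phi W$. Under $n\to n+1$ they are multiplied by $\lambda^{\pm1}s_n^\pm$ and $R_n$. By (2.5),

$$
\dot\Delta_\pm=\kappa_n^\pm\Delta_\pm,\qquad \dot\Delta_0=\Lambda_n\Delta_0,
$$

with

$$
\kappa_n^+=\lambda-\lambda^{-1}+2(\lambda v_n+v_{n-1})\cdot f_n^+,\qquad
\kappa_n^-=\lambda^{-1}-\lambda-2(v_n+\lambda v_{n-1})\cdot f_n^- .
$$

Consequently $\lambda^{\mp n}e^{\pm t/\lambda}\Delta_\pm$ are holomorphic and nonzero at $\lambda=0$, and $\Delta_0=I+O(\lambda)$. We have shown that

$$
H=\Phi WE,\qquad E=\mathrm{diag}\big(\lambda^{-n}e^{t/\lambda},\,I,\,\lambda^ne^{-t/\lambda}\big), \tag{3.5}
$$

is holomorphic and invertible at $\lambda=0$. By (3.3), the middle $d$ columns of $H(0)$ have the blocks $0$, $I$ and $2v_n(t)^T$, from top to bottom.

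### 3.3. Initial-value problem

**Proposition 3.3.1.** *For each $n$ and $t$ there is exactly one row $Y(\lambda)$, holomorphic for $\lambda\ne0$, such that*

* (a) $Y(1/\lambda)=Y(\lambda)J$;
* (b) $YWE$ *is holomorphic at* $\lambda=0$;
* (c) $Y(1)\varepsilon=1$.

*Every holomorphic row satisfying* (a) *and* (b) *is a constant multiple of it. The solution of* (2.1) *is*

$$
v_n(t)^T=\lim_{\lambda\to0}Y(\lambda)Z(\lambda). \tag{3.6}
$$

*Proof.* Write $Y=c(\lambda)\Phi$. By (2.6), condition (a) means $c(1/\lambda)=c(\lambda)J$. By (3.5), condition (b) means that $c$ is holomorphic at $0$. Together they say that $c$ is holomorphic on the Riemann sphere, hence constant, and that $c=cJ$. So $c$ is a multiple of $\varepsilon^T$, and (c) gives $c=\varepsilon^T/2$. Finally, $YZ$ is the middle block of $\varepsilon^TH/2$, which tends to $v_n(t)^T$. ∎

The initial-value problem is therefore solved by computing $f_0^\pm$ from (3.1) at $t=0$, solving the linear problem (a)–(c), and applying (3.6). The variables $n$ and $t$ enter only through $E$.

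### 3.4. Theta-function solutions

From now on we assume (2.7). We shall reduce (a)–(c) to a finite linear system.

**The spectral curve.** Put $\mathcal U=\mathrm{diag}(1,U,1)$ and $T(\lambda)=\mathcal U^{-1}\Phi(N,0,\lambda)$. Uniqueness in (3.1) gives $W_N=\mathcal UW_0\,\mathcal U^{-1}$, so

$$
W^{-1}TW=\mathrm{diag}(\mu_+,T_0,\mu_-). \tag{3.7}
$$

Here $\lambda^{\mp N}\mu_\pm$ are holomorphic and nonzero at $0$, and $T_0(0)=U^{-1}$. Thus $\mu_\pm$ are simple eigenvalues of $T$ for small $\lambda\neq0$, whatever the data. This is the only spectral information that we need.

To account for (a), set

$$
x=\lambda+\lambda^{-1},\qquad C(\lambda)=\begin{pmatrix}1&0&1\\0&(\lambda-\lambda^{-1})I&0\\ \lambda&0&\lambda^{-1}\end{pmatrix}.
$$

Then $C(1/\lambda)=C(\lambda)J$. A holomorphic function that is odd under $\lambda\to1/\lambda$ is divisible by $\lambda-\lambda^{-1}$. Hence the holomorphic rows satisfying (a) are exactly the rows $Y=y(x)C(\lambda)$ with $y$ entire. Condition (c) becomes $2y(2)\varepsilon=1$.

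For the same reason, $\hat\Phi=C\Phi C^{-1}$ and its inverse are entire in $x$, and $\hat T=CTC^{-1}$ is a polynomial in $x$. Near $x=\infty$ we use the small root $\lambda$ as local parameter.

Write $\det(\mu-\hat T(x))=\chi_1\chi_2$, where $\chi_1$ is the product of the distinct irreducible factors over $\mathbb C(x)$ that have $\mu_+$ or $\mu_-$ as a root. Since these roots are simple, $\chi_1$ and $\chi_2$ are coprime.

On the normalization of the curve $\chi_1=0$, choose a meromorphic eigenvector $e(P)$ of $\hat T$, not identically zero on any component. Next choose a basis of $\ker\chi_2(\hat T)$ over $\mathbb C(x)$. For each basis vector, adjoin a copy of the $x$-sphere and let $e(P)$ be that vector on it. This step does not require $\hat T$ to be diagonalizable.

We obtain a compact, possibly disconnected, Riemann surface $\Gamma$ with a map $x$ of degree $d+2$. The values of $e$ on a generic fibre form a basis of $\mathbb C^{d+2}$. By Cramer's rule,

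$$
\Psi(P)=y(x(P))\,e(P) \tag{3.8}
$$

is a bijection between meromorphic rows $y$ on an open subset of the sphere and meromorphic functions $\Psi$ on its preimage.

The germs $\mu_\pm$ define two unramified points $P_\pm$ over $x=\infty$. By (3.7), the column $(CW)^{-1}e$ has only its first entry near $P_+$ and only its last entry near $P_-$. Near every other point over $\infty$ it has only its middle block.

**The linear conditions.** Let $S$ be a finite set containing $x=2$, $x=\infty$, and every point over which $x$ ramifies, $e$ has a pole, or $e$ fails to give a basis. Outside $S$, the row $y$ is holomorphic exactly when $\Psi$ is holomorphic on the fibre.

Any collection of meromorphic germs at the points of $x^{-1}(S)$ can be written uniquely as

$$
h_s(x)\,e(P)\ \text{ over } s\ne\infty,\qquad h_\infty(\lambda)\,(CW)^{-1}e(P)\ \text{ over }\infty, \tag{3.9}
$$

with meromorphic rows $h_s$. Let $\mathcal V$ be the space of collections for which all the $h_s$ are holomorphic.

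Let $\mathcal G$ be the space of collections with poles of order at most $K$. Choose $K$ so large that $\mathcal V\subset\mathcal G$ and that each divisor

$$
D_n=K\sum_{x(P)\in S}P-nP_++nP_-,\qquad 0\le n<N,
$$

has degree at least twice the genus on every component of $\Gamma$.

The space $\mathcal V$ contains all collections that vanish to sufficiently high order. It is therefore cut out in $\mathcal G$ by finitely many independent functionals $\ell_1,\dots,\ell_\nu$, each a finite linear combination of Laurent coefficients.

We need $d+1$ further functionals of the same kind. Let $\ell_0$ be the constant Laurent term of $2h_2\varepsilon$ at $x=2$. Let $o_1,\dots,o_d$ be the constant Laurent terms of the middle entries of $h_\infty$. All these functionals are determined by the initial data and are independent of $n$ and $t$.

For a function $\Psi$, let $\Psi^\flat$ be its collection of germs over $S$, with the germ at $P_\pm$ multiplied by $\lambda^{\mp n}e^{\pm t/\lambda}$. Let $\mathcal B(n,t)$ be the space of functions $\Psi$ that are holomorphic off $x^{-1}(S)$ and have $\Psi^\flat\in\mathcal G$.

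If $\Psi=ye$, the block structure of $(CW)^{-1}e$ shows that the rows in (3.9) for $\Psi^\flat$ are

$$
h_s=y\quad(s\neq\infty),\qquad h_\infty=yCWE .
$$

So $Y=yC$ is holomorphic and satisfies (a) and (b) exactly when $\Psi\in\mathcal B(n,t)$ and $\Psi^\flat\in\mathcal V$. Condition (c) reads $\ell_0(\Psi^\flat)=1$, and (3.6) reads $v_n^{(k)}=o_k(\Psi^\flat)$.

**Lemma 3.4.1.** *The map $\Psi\mapsto(\ell_0(\Psi^\flat),\dots,\ell_\nu(\Psi^\flat))$ is a bijection from $\mathcal B(n,t)$ onto $\mathbb C^{\nu+1}$.*

*Proof.* By proposition 3.3.1, the map is injective and its image contains $(1,0,\dots,0)$. It remains to realize an arbitrary collection (3.9) in $\mathcal G$ modulo $\mathcal V$.

Take $y=c(x)\hat\Phi(x)$, where $c$ is a rational row with poles in $S$. At each finite $s\in S$, give $c$ the principal part of $h_s\hat\Phi^{-1}$. At infinity we have $yCWE=cCH$, so $cC$ must have the principal part of $h_\infty H^{-1}$ at $\lambda=0$.

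By adding a polynomial to $c$, we can add to $cC$ any Laurent polynomial satisfying (a). For every polynomial row $\pi$, the row $\pi(1/\lambda)+\pi(\lambda)J$ is of this kind. Hence the principal part at $\lambda=0$ can be prescribed freely. ∎

**Explicit functions.** Consider a component of $\Gamma$ of genus $g$. Fix canonical cycles $\mathsf a_k,\mathsf b_k$, with period matrix $\Pi$ and Abel map $A$. Put

$$
\theta[\alpha,\beta](z)=\sum_{k\in\mathbb Z^g}\exp\big\{\pi i(k+\alpha)\cdot\Pi(k+\alpha)+2\pi i(k+\alpha)\cdot(z+\beta)\big\},
$$

and $\theta=\theta[0,0]$. The standard properties used below can be found in [22].

Let $\Omega$ be an Abelian integral with purely imaginary periods, whose only singularities are $\Omega=\mp\lambda^{-1}+O(1)$ at those of $P_\pm$ that lie on the component. Define real vectors $\alpha,\beta$ by

$$
\oint_{\mathsf a_k}d\Omega=-2\pi i\alpha_k,\qquad \oint_{\mathsf b_k}d\Omega=2\pi i\beta_k .
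$$

The space $\mathcal B(n,0)$ consists of the meromorphic functions $u$ with $(u)+D_n\ge0$. By lemma 3.4.1 it has dimension $\nu+1$. On each component this linear system has degree at least $2g$, so it has no base points, and a generic member consists of distinct points.

We can therefore choose a basis $u_0,\dots,u_\nu$ in which each $u_j$ is supported on one component, and $(u_j)+D_n$ consists of distinct points there. No nonzero holomorphic differential vanishes at all these points, so some $g$ of them form a nonspecial divisor. By Riemann's theorem, this divisor is the zero divisor of $\theta(A(P)+z_j)$ for some $z_j\in\mathbb C^g$. On that component set

$$
\Psi_j(P)=u_j(P)\,e^{t\Omega(P)}\,\frac{\theta[t\alpha,t\beta](A(P)+z_j)}{\theta(A(P)+z_j)}, \tag{3.10}
$$

and set $\Psi_j=0$ on the others. For $g=0$ the theta quotient is $1$.

The multipliers of the theta quotient along $\mathsf a_k$ and $\mathsf b_k$ are $e^{2\pi it\alpha_k}$ and $e^{-2\pi it\beta_k}$. They cancel those of $e^{t\Omega}$. Hence $\Psi_j$ is single-valued and belongs to $\mathcal B(n,t)$.

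**Theorem 3.4.2.** *Let the initial data satisfy* (2.7) *and $\rho_n\ne0$. For $0\le n<N$ put*

$$
\tau_n(t)=\det\big(\ell_i(\Psi_j^\flat)\big)_{0\le i,j\le\nu},
$$

*and let $\sigma_n^{(k)}(t)$ be the same determinant with $\ell_0$ replaced by $o_k$. These functions are entire in $t$, and $\tau_n(0)\neq0$. On the whole interval of existence,*

$$
\tau_n(t)\,v_n^{(k)}(t)=\sigma_n^{(k)}(t),\qquad k=1,\dots,d. \tag{3.11}
$$

*Proof.* The entries are entire by (3.10). At $t=0$ we have $\Psi_j=u_j$, so $\tau_n(0)\ne0$ by lemma 3.4.1.

Replace the first row of the determinant by $(\Psi_0(P),\dots,\Psi_\nu(P))$. The result is a function $\Psi\in\mathcal B(n,t)$ with $\ell_1=\dots=\ell_\nu=0$ and $\ell_0=\tau_n$ on $\Psi^\flat$. It thus corresponds to $\tau_n$ times the row $Y$ of proposition 3.3.1. Applying $o_k$ gives (3.11). ∎

In particular, every periodic solution of (1.1) with $\rho_n\neq0$ extends meromorphically to all complex times.

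### 3.5. Long-time behaviour

We call a solution *quasi-periodic* if it has the form $V(\omega t)$, where $V$ is real-analytic on a torus. The passage from $v$ to $(q,r)$ adds at most one frequency, so the following statements hold equally for (1.1).

**Theorem 3.5.1.** *Let $v$ be a periodic solution with $\rho_n\ne0$ that is bounded for $t\ge0$. There is a quasi-periodic solution $v^+$, satisfying the same condition* (2.7)*, such that either $v=v^+$ or*

$$
c_1\,t^pe^{-\gamma t}\le|v(t)-v^+(t)|\le c_2\,t^pe^{-\gamma t} \tag{3.12}
$$

*for all large $t$. Here $c_1,c_2>0$ and $p\in\mathbb Z$, and either $\gamma>0$, or $\gamma=0$ and $p\le-1$. The corresponding statement holds as $t\to-\infty$ for solutions bounded for $t\le0$.*

*Proof.* We divide the argument into four steps.

*Step 1: the form of the solution.* By (3.10), each entry of the determinants is a finite linear combination of terms

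$$
t^ke^{ct}\,\partial_z^{\,\mathbf k}\theta[t\alpha,t\beta](z),
$$

with constants $c$ and $z$ and a multi-index $\mathbf k$. For integer vectors $l,l'$ we have

$$
\theta[\alpha+l,\beta+l'](z)=e^{2\pi i\alpha\cdot l'}\,\theta[\alpha,\beta](z).
$$

For real $\alpha$ this factor has modulus one, and it does not depend on $z$. Hence the product of one theta derivative with the complex conjugate of another, on the same component, is a periodic real-analytic function of the real characteristics.

Each term of a determinant contains exactly one theta factor from each column. For real $t$, it follows that $|\tau_n|^2$ and $\sigma_n^{(k)}\tau_n^*$ are finite sums

$$
\sum_{\gamma,k}t^ke^{\gamma t}\,G_{\gamma,k}(\omega t), \tag{3.13}
$$

where $\gamma\in\mathbb R$, $k\geq0$, and the $G_{\gamma,k}$ are real-analytic on a torus $\mathbb T$. The factors $e^{it\,\mathrm{Im}\,c}$ have been included as additional angles.

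We use one torus for all $n$, and replace it by the closure of the line $\omega t$. Then every forward orbit of the translation flow is dense. Sums of the form (3.13) are closed under products. So (3.11) gives

$$
\mathsf D(t)\,v(t)=\mathsf N(t),\qquad \mathsf D=\prod_{n=0}^{N-1}|\tau_n|^2\not\equiv0,
$$

with $\mathsf D$ and the vector $\mathsf N$ of the form (3.13).

*Step 2: leading terms.* Order the pairs $(\gamma,k)$ lexicographically. If $m_0(t)=t^{k}e^{\gamma t}$ belongs to the largest pair occurring in $\mathsf D$, then

$$
\mathsf D(t)=m_0(t)\big(\mathsf D_0(\omega t)+O(1/t)\big),\qquad \mathsf D_0\not\equiv0 .
$$

Since $v$ is bounded, $\mathsf N=O(m_0)$. A nonzero continuous function on $\mathbb T$ cannot tend to zero along a dense forward orbit. Therefore $\mathsf N$ has no term of higher order, and

$$
\mathsf N(t)=m_0(t)\big(\mathsf N_0(\omega t)+O(1/t)\big).
$$

On the open set $\mathcal O=\{\mathsf D_0\neq0\}$ put $V=\mathsf N_0/\mathsf D_0$.

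*Step 3: removal of the zeros of $\mathsf D_0$.* Let $\mathcal F_s$ be the flow of (2.1), and let $\mathcal K$ be the set of limit points of $v(t)$ as $t\to+\infty$. This set is compact and invariant. For each real $s$, the map $\mathcal F_s$ is defined and analytic near $\mathcal K$.

Given $\zeta\in\mathcal O$, choose $t_j\to\infty$ with $\omega t_j\to\zeta$. Then $v(t_j)\to V(\zeta)$, so $V(\zeta)\in\mathcal K$. If $\zeta+\omega s$ also lies in $\mathcal O$, the same argument at the times $t_j+s$ gives

$$
V(\zeta+\omega s)=\mathcal F_sV(\zeta). \tag{3.14}
$$

For an arbitrary $\zeta\in\mathbb T$, choose $s$ with $\zeta+\omega s\in\mathcal O$ and define

$$
V(\zeta)=\mathcal F_{-s}V(\zeta+\omega s).
$$

By (3.14) this does not depend on $s$. The same $s$ works in a neighbourhood of $\zeta$, so $V$ is real-analytic on all of $\mathbb T$, and (3.14) holds everywhere. Thus $v^+(t)=V(\omega t)$ is a quasi-periodic solution.

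*Step 4: the rate.* Both solutions are bounded. By Gronwall's inequality, $\epsilon(t)=|v(t)-v^+(t)|$ satisfies

$$
\epsilon(t')\le e^{c|t-t'|}\epsilon(t),\qquad t,t'\ge0, \tag{3.15}
$$

for some constant $c$. Wherever the denominator does not vanish,

$$
v(t)-v^+(t)=\frac{\mathsf R(t)}{\mathsf D(t)\,\mathsf D_0(\omega t)},\qquad
\mathsf R(t)=\mathsf D_0(\omega t)\,\mathsf N(t)-\mathsf N_0(\omega t)\,\mathsf D(t).
$$

The numerator has the form (3.13), and its terms of order $m_0$ cancel. If $\mathsf R$ vanishes identically, then $v=v^+$ at some time, and hence at all times.

Otherwise let $m_1(t)\mathsf R_0(\omega t)$ be its leading term. Then $m_1/m_0=t^pe^{-\gamma t}$, with $p$ and $\gamma$ as in the statement.

By analyticity, there is a nonempty open subset of $\mathbb T$ on which both $|\mathsf D_0|$ and $|\mathsf R_0|$ exceed a positive constant. By density of orbits and compactness, there is $s_*$ such that $\omega t$ visits this subset in every time interval of length $s_*$. At all large visiting times, $\epsilon(t)$ lies between two positive multiples of $m_1/m_0$. Inequality (3.15) extends this to all large $t$, which is (3.12).

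The argument for $t\to-\infty$ is the same. ∎

**Corollary 3.5.2.** *In both physical cases, for all $m$, $N$ and $U$, every solution approaches quasi-periodic solutions as $t\to\pm\infty$, with error $O(1/|t|)$. For Lebesgue-almost every initial datum, the solution is itself quasi-periodic.*

*Proof.* The first claim follows from section 2.2 and theorem 3.5.1. For the second, the phase space is exhausted by bounded invariant sets, and the flow preserves volume. By Poincaré's recurrence theorem, almost every initial point lies in its own limit set. That set is $V(\mathbb T)$, and by (3.14) every solution starting on it is quasi-periodic. ∎

The homoclinic solutions in [11, 14] show that "almost every" cannot be replaced by "every", in either physical case.

The rate $1/t$ in theorem 3.5.1 cannot be improved. Take $m=1$, $N=4$, $z(t)=(4t+3i)/(4t-i)$, and

$$
(q_0,q_1,q_2,q_3)=e^{2it}(1,1,z,z),\qquad (r_0,r_1,r_2,r_3)=-e^{-2it}(z^*,z^*,1,1). \tag{3.16}
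$$

Equations (1.1) reduce to

$$
|1+z|^2=4,\qquad i\dot z+(z-1)^2=0 .
$$

Both hold, because $1+z=2(4t+i)/(4t-i)$ and $z-1=4i/(4t-i)$. This solution is bounded for all real $t$ and has $|\rho_n|=2$. Its distance from the plane wave $(q_n,r_n)=(e^{2it},-e^{-2it})$ is exactly of order $1/|t|$. Adding zero components gives an example for every $m$.

## 4. Discussions

We have solved the periodic initial-value problem of the sd-CNLS equations for any number of components, and determined the long-time behaviour of every bounded periodic solution with $\rho_n\neq0$. We add four comments on the scope of these results.

First, proposition 3.3.1 includes the decaying focusing problem of [4]. It also allows multiple eigenvalues, spectral singularities, either sign of the nonlinearity and arbitrary bounded backgrounds. Its data are Weyl functions and not reflection coefficients. We have not derived long-time asymptotics from it for non-periodic data.

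Secondly, the inverse problem in [4] produces a matrix, which must then be shown to lie in the span of the identity and the Clifford generators. That question does not arise here, since (3.6) and (3.11) produce the vector $v_n$ directly.

Thirdly, degenerations of the spectral curve cannot be ignored in a result for all data, because they carry the homoclinic motion. In our construction they affect only the constant functionals $\ell_i$ and $o_k$ and the choice of $\Gamma$. Their dynamical effect is confined to finitely many exponentials and powers of $t$.

Fourthly, two finer questions remain. We have not determined the number of independent frequencies of $v^\pm$. Also, the example (3.16) does not satisfy $r=\mp q^*$, so it does not decide whether algebraic rates occur in the physical cases.

## Appendix. Verification of the Lax pair

Fix $n$ and omit this subscript. Write $v_\pm=v_{n\pm1}$, $\phi_\pm=\phi_{n\pm1}$ and $x=\lambda+\lambda^{-1}$. Suppose that $X_n$ satisfies (2.5), and define $X_{n+1}$ by (2.3).

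From (2.1) and (2.5),

$$
\dot\phi=x\phi-2\rho\phi_-+2\rho(v_+-v_-)\cdot w-2\phi\,v\cdot v_- .
$$

Together with (2.2), this gives

$$
\dot\psi=x\psi-2\phi_-+2(v_+-v_-)\cdot w-2\psi\,v\cdot v_+ .
$$

On the other hand, (2.3) and (2.4) give

$$
\phi_+=x\psi-\phi_-+2(v_+-v_-)\cdot w-2\psi\,v\cdot v_+ .
$$

Hence $\dot\psi=\phi_+-\phi_-$. Differentiating (2.3), we obtain

$$
\dot a_{n+1}=\lambda\phi_+-\phi,\qquad \dot w_{n+1}=-\phi_+v-\phi v_+,\qquad \dot b_{n+1}=\phi-\lambda^{-1}\phi_+ ,
$$

which is (2.5) at the site $n+1$.

Under (2.3), the form $ab-w^2$ changes by $\psi\phi-\rho\psi^2=0$. Under (2.5), both $ab$ and $w^2$ have the derivative $-2\phi\,v_-\cdot w-2\phi_-\,v\cdot w$. The form is therefore preserved by both equations.

## References

[1] Zakharov V E and Shabat A B 1972 *Sov. Phys.–JETP* **34** 62

[2] Manakov S V 1974 *Sov. Phys.–JETP* **38** 248

[3] Ablowitz M J and Ladik J F 1976 *J. Math. Phys.* **17** 1011

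[4] Tsuchida T, Ujino H and Wadati M 1999 *J. Phys. A: Math. Gen.* **32** 2239

[5] Ablowitz M J, Ohta Y and Trubatch A D 1999 *Phys. Lett.* A **253** 287

[6] Ablowitz M J, Prinari B and Trubatch A D 2004 *Discrete and Continuous Nonlinear Schrödinger Systems* (Cambridge: Cambridge University Press)

[7] Ohta Y 2000 *Chaos Solitons Fractals* **11** 91

[8] Caudrelier V, Ossi N J and Prinari B 2025 arXiv:2503.13228

[9] Le U, Chernyavsky A and Prinari B 2026 arXiv:2605.24333

[10] Adler V E and Postnikov V V 2008 arXiv:0808.0101

[11] Coppini F and Prinari B 2026 arXiv:2606.05123

[12] Miller P D, Ercolani N M, Krichever I M and Levermore C D 1995 *Commun. Pure Appl. Math.* **48** 1369

[13] Gesztesy F, Holden H, Michor J and Teschl G 2010 *Discrete Contin. Dyn. Syst.* **26** 151

[14] Li Y 1992 *Phys. Lett.* A **163** 181

[15] Reyman A G and Semenov-Tian-Shansky M A 1981 *Invent. Math.* **63** 423

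[16] Kotani S 2018 arXiv:1803.03056

[17] Zhang S, Kotani S and Xu J 2024 arXiv:2412.14463

[18] Krichever I M 1977 *Russ. Math. Surveys* **32** (6) 185

[19] Segal G and Wilson G 1985 *Publ. Math. IHÉS* **61** 5

[20] Taimanov I A 2011 arXiv:1102.1145

[21] Klein S, Lübcke E, Schmidt M U and Simon T 2016 arXiv:1609.07011

[22] Mumford D 1983 *Tata Lectures on Theta I* (Boston: Birkhäuser)
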